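\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\dv}{div}

\title{\textbf{A short construction of canonical covers of degree 3}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, uniform proof of Nguyen Bin's theorems on the existence of eight complex surfaces whose canonical map has degree $3$ onto a surface of general type. Each surface is obtained by adjoining two explicit cube roots to $\CC(s,t)$. Three of the four intermediate fields are rational, so every regular form comes from the fourth, whose canonical map is found by adjunction.

\medskip\noindent
\textbf{Mathematics Subject Classification (2020):} 14J29.
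\end{abstract}

\section{Introduction}

A minimal complex surface $X$ of general type is a \emph{canonical cover} of degree $d$ if its canonical map has degree $d$ onto a surface $\Sigma$ of general type. Beauville \cite{Be} proved that in this case $p_g(\Sigma)=p_g(X)$ and $d\le 9$. For $d=2$ there are families with unbounded invariants; see \cite{CPT} and the survey \cite{MP}.

For $d=3$ the known examples are sporadic. The first ones are due to Pardini \cite{Pa2} and Tan \cite{Ta}. Others are triple covers of quintics branched at fifteen cusps, studied by Barth and by Rito (see \cite{Ri}). Nguyen Bin \cite{Bin} added eight surfaces, seven of which have base points in the canonical system. Our purpose is to give a simpler proof of his two theorems.

\begin{Theorem}[{\cite[Theorem 1.1]{Bin}}]\label{T1}
Each row of the table
\[
\begin{array}{|c|c|c|c|c|}
\hline
K_X^2 & p_g(X) & q(X) & \deg\Sigma & \text{base points of } |K_X|\\
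\hline
30&5&0&8&6\\
28&5&0&8&4\\
26&5&0&8&2\\
24&5&0&8&0\\
\hline
21&4&0&5&6\\
19&4&0&5&4\\
17&4&0&5&2\\
\hline
\end{array}
\]
is realized by a canonical cover $X$ of degree $3$. In the first four rows the canonical image $\Sigma\subset\PP^4$ is a complete intersection of a quadric and a quartic. In the last three it is a quintic in $\PP^3$.
\end{Theorem}

\begin{Theorem}[{\cite[Theorem 1.2]{Bin}}]\label{T2}
There is a canonical cover $X$ of degree $3$, with canonical image $\Sigma$, having the invariants
\[
\begin{array}{|c|c|c|c|c|}
\hline
K_X^2 & p_g(X) & q(X) & \deg\Sigma & \text{base points of } |K_X|\\
\hline
35&6&0&11&2\\
\hline
\end{array}
\]
\end{Theorem}

In all eight cases $X$ will be the minimal model of a surface
\[
z^3=f(s)\,g(t)\,h(r),\qquad w^3=f(s)/g(t),
\]
where $f,g,h$ are polynomials of degree at most $3$ and any two of $r,s,t$ generate $\CC(s,t)$. These are the $\ZZ_3^2$-covers of \cite{Bin} written in coordinates, with $r,s,t$ corresponding to the three pencils of lines used there. What is new is the proof, which rests on two observations.
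\begin{enumerate}
\item Three of the four $\ZZ_3$-quotients of $X$ are birational to a plane or to a smooth cubic surface. Hence $X$ has the same $p_g$ and $q$ as the fourth quotient, however the branch curves meet.
\item The fourth quotient has a model $S$ in a $\PP^1$-bundle, with only $A_2$ singularities, on which $K_S$ is the tautological class. Its canonical map is therefore visibly a birational morphism.
\end{enumerate}
The first observation replaces the building data of \cite{Pa1}, and the cohomology of eight line bundles for each cover, on which \cite{Bin} relies. The second replaces the case-by-case proofs of birationality and base point freeness, the exclusion of $3$-torsion, and the classification theorems used to identify $\Sigma$. The minimality of $X$ needs no separate check. For each example it only remains to see how a few lines meet a conic.

Some ingredients are borrowed. Factoring the canonical map of an abelian cover through a quotient by making eigenspaces vanish is Pardini's method \cite{Pa2}; see also \cite[\S3.2]{MP}. Reading the invariants of a Galois cover off its intermediate quotients is a standard device (compare \cite{KR} for curves). The substitution that produces the cubic surfaces is that of Shioda and Katsura \cite{SK}. The surfaces $S$ satisfy $K^2=3p_g-7$, and the description of such canonical surfaces as divisors on threefolds of minimal degree is classical; see \cite{AK}. Finally, Proposition~\ref{lines} adapts the base point argument of \cite[\S2.2]{Bin} and the formula for $K^2$ in \cite[Proposition 2.1]{CPT}. No result of these papers is assumed below.

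\medskip
\noindent\textbf{Notation and conventions.} We work over $\CC$. We write $\equiv$ for linear equivalence and $\ZZ_3$ for the cyclic group of order $3$. The regular forms, the invariants $p_g$ and $q$, and the Kodaira dimension of a singular surface or of a function field are those of a smooth projective model. For a projective surface $S$ with Du Val singularities one has $p_g(S)=h^0(K_S)$ and $q(S)=h^1(K_S)$.

\section{$\ZZ_3^2$-coverings and $\ZZ_3$-coverings}

We need one birational statement, which controls $p_g$ and $q$, and one biregular statement, which controls $K^2$ and the base points.

\subsection{$\ZZ_3^2$-coverings with three rational quotients}\label{fields}

Let $r\in\CC(s,t)$ satisfy $\CC(r,s)=\CC(r,t)=\CC(s,t)$. Let $f,g,h$ be polynomials in one variable without multiple roots, with $\deg f,\deg g\in\{2,3\}$ and $\deg h\in\{1,3\}$. Put
\[
\alpha=f(s)g(t)h(r),\qquad \beta=\frac{f(s)}{g(t)},\qquad
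M=\CC(s,t)\bigl(\sqrt[3]{\alpha}\bigr),\qquad L=M\bigl(\sqrt[3]{\beta}\bigr).
\]

\begin{Proposition}\label{forms}
If $\alpha$ is not a cube in $\CC(s,t)$, then $[L:M]=3$, $p_g(L)=p_g(M)$ and $q(L)=q(M)$.
\end{Proposition}

\begin{proof}
Up to cubes and inversion, the functions $\beta$, $\alpha\beta$, $\alpha/\beta$ are
\begin{equation}\label{three}
f(s)/g(t),\qquad f(s)/h(r),\qquad g(t)/h(r).
\end{equation}
None of them is a cube, as one sees in the coordinates $(s,t)$, $(s,r)$, $(t,r)$ respectively. By Kummer theory $L/\CC(s,t)$ has Galois group $G=\ZZ_3^2$. Its four intermediate cubic extensions are $M$ and those generated by cube roots of the functions \eqref{three}.

The last three fields are rational. Indeed, if $w^3=f(s)/g(t)$ and $v=wt$, then $\CC(s,t,w)=\CC(s,v,w)$ and $f(s)=w^3g(v/w)$. This is an affine part of the cubic surface
\[
u^3f(s/u)=w^3g(v/w)
\]
in $\PP^3$. Both sides are binary cubic forms without repeated factors, so the surface is smooth, hence rational. The same argument applies to the other two fields if $\deg h=3$. If $\deg h=1$, the equation $w^3h(r)=f(s)$ can be solved for $r$, so the field is $\CC(s,w)$; likewise for $g(t)/h(r)$.

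For $i=1,2$, the space of regular $i$-forms of $L$ is spanned by eigenvectors of $G$. Every character of $G$ is trivial on some subgroup of order $3$. So each eigenvector is the pull-back of a rational form of one of the four intermediate fields. That form is regular: over a general point of a curve the covering is $(u,v)\mapsto(u^e,v)$ in local coordinates, and a pole along $u=0$ would survive the pull-back. A rational surface has no non-zero regular $i$-forms, so all regular $i$-forms of $L$ come from $M$.
\end{proof}

\subsection{$\ZZ_3$-coverings branched along lines}

\begin{Proposition}\label{lines}
Let $S$ be a projective surface with at most Du Val singularities, such that $|K_S|$ is base point free and maps $S$ birationally onto $\Sigma$. Let $Z\to S$ be the normalization of $S$ in a cyclic cubic extension of its function field. Assume that:
\begin{enumerate}
\item the branch curves are $m\ge0$ disjoint smooth rational curves $\ell_1,\dots,\ell_m$ in the smooth locus of $S$, with $K_S\ell_i=1$;
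\item $p_g(Z)=p_g(S)$.
\end{enumerate}
Then the minimal model $X$ of $Z$ is a canonical cover of degree $3$ with canonical image $\Sigma$. Moreover $K_X^2=3K_S^2+m$, and the base locus of $|K_X|$ consists of exactly $m$ simple points.
\end{Proposition}

\begin{proof}
The covering is \'etale outside the $\ell_i$ and the singular points of $S$. Above a Du Val point $\CC^2/\Gamma$, with $\Gamma\subset SL_2(\CC)$, the surface $Z$ is therefore locally $\CC^2/\Gamma'$ with $\Gamma'\subset\Gamma$, so it is smooth or Du Val. Near a point of $\ell_i$ it is obtained by taking a cube root of a local equation of $\ell_i$, so it is smooth.

Let $\tilde Z$ be the minimal resolution of $Z$ and $\pi\colon\tilde Z\to S$ the induced map. Write $\pi^*\ell_i=3R_i$ and $R=\sum R_i$. Then $K_{\tilde Z}\equiv\pi^*K_S+2R$. By adjunction $\ell_i^2=-3$, so the $R_i$ are disjoint $(-1)$-curves. Let $\varepsilon\colon\tilde Z\to X$ contract them. We have $\varepsilon^*K_X\equiv\pi^*K_S+R$, and since $h^0(K_X)=h^0(K_S)$,
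\[
\varepsilon^*|K_X|=\pi^*|K_S|+R .
\]
Thus the base locus of $|K_X|$ consists of the $m$ simple points $\varepsilon(R_i)$, and the canonical map of $X$ has degree $3$ onto $\Sigma$. As $|K_X|$ has no fixed curve, $K_X$ is nef and $X$ is minimal. Both $X$ and $\Sigma$ are of general type, because the canonical maps of $X$ and $S$ are generically finite. Finally,
\[
K_X^2=(\pi^*K_S+R)^2=3K_S^2+2m-m. \qedhere
\]
\end{proof}

\section{Construction of the surfaces of Theorem \ref{T1}}

We first give a construction that serves for both theorems. We then specialize it to the seven surfaces of Theorem~\ref{T1}.

\subsection{The general construction}

For $n=1,2,3$, let $W\subset\PP^{n+1}$ be the plane, a smooth quadric and a smooth cubic scroll respectively. Let $x_0,\dots,x_{n+1}$ be the coordinates and $H$ the hyperplane section $x_0=0$. Then
\begin{equation}\label{numbers}
H^2=n,\qquad -K_WH=n+2,\qquad h^0(H)=n+2,\qquad h^1(H)=0.
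\end{equation}
Identify the function field of $W$ with $\CC(s,t)$, and let $\alpha,\beta,M,L$ be as in Section~\ref{fields}. Suppose that $B$, $D$, $\Delta$ are divisors on $W$ with the following properties.
\begin{itemize}
\item[(a)] $B$ is a smooth curve in $|-K_W-H|$, the curve $D$ is reduced with simple normal crossings, and $B$ meets each component of $D$ transversally. (We allow $B$ to pass through nodes of $D$.)
\item[(b)] $\dv\alpha=D-B-3H$.
\item[(c)] $\Delta$ is supported on $D$, and all coefficients of $\dv\beta-\Delta$ are divisible by $3$.
\end{itemize}
For $p\in B\cap D$, let $\mu(p)$ be the sum of the coefficients in $\Delta$ of the components through $p$. Set
\[
m=\#\{p\in B\cap D : \mu(p)\text{ is not divisible by }3\}.
\]

\begin{Proposition}\label{main}
The minimal model $X$ of $L$ is a canonical cover of degree $3$ with
\[
K_X^2=9n+6+m,\qquad p_g(X)=n+3,\qquad q(X)=0,\qquad \deg\Sigma=3n+2,
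\]
and $|K_X|$ has exactly $m$ base points. In coordinates $(x_0:\dots:x_{n+1}:z)$ on $\PP^{n+2}$, the canonical image $\Sigma$ lies on the cone over $W$, and $(z/x_0)^3=\alpha$ on $\Sigma$.
\end{Proposition}

We prove this in the next two subsections. Note that $\alpha$ is not a cube, by (b), so Proposition~\ref{forms} applies.

\subsubsection{The intermediate surface and its invariants}

First blow up each node $p$ of $D$ that lies on $B$. If $\sigma$ is such a blow-up and $e$ is its exceptional curve, replace $H$, $B$, $D$, $\Delta$ by
\[
\sigma^*H,\qquad \sigma^*B-e,\qquad \sigma^*D-e,\qquad \sigma^*\Delta .
\]
This preserves (a)--(c) and \eqref{numbers}. It also preserves $m$: the new $B$ meets $e$ at one point, which lies on no other component of the new $D$, and $e$ has coefficient $\mu(p)$ in $\sigma^*\Delta$. We keep the name $W$ for the blown-up surface. Now $B+D$ has simple normal crossings, and $|H|$ defines a birational morphism onto the original surface.

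Let $\rho\colon P\to W$ be the $\PP^1$-bundle whose tautological class $\xi$ satisfies $\rho_*\OO_P(\xi)=\OO_W\oplus\OO_W(H)$. It has fibre coordinates $z\in H^0(\xi)$ and $y\in H^0(\xi-\rho^*H)$. The sections $yx_0,\dots,yx_{n+1},z$ form a basis of $H^0(\xi)$. They define a birational morphism from $P$ onto the cone, which is an embedding away from $\{y=0\}$ and the preimages of the exceptional curves of $W$.

Choose sections $b$ and $F$ defining $B$ and $D$. By (b) we can scale them so that $F/(bx_0^3)=\alpha$. Define
\[
S=\{bz^3=Fy^3\}\subset P,\qquad S\equiv 3\xi+\rho^*B .
\]
Locally over $W$ this surface has one of three forms.
\begin{itemize}
\item Away from $D$ it is $y^3=b/F$, in the chart $z=1$. This is smooth.
\item Away from $B$ it is $z^3=F/b$, in the chart $y=1$. This is smooth except for an $A_2$ point above each node of $D$.
\item At $p\in B\cap D$ the functions $b,F$ are local coordinates. The surface $S$ contains the fibre $\ell_p=\rho^{-1}(p)$. It is smooth along $\ell_p$, because $z^3\,db-y^3\,dF$ does not vanish there.
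\end{itemize}
Every component of $S$ dominates $W$, and $(z/(yx_0))^3=\alpha$ on $S$. Hence $S$ is irreducible with function field $M$, and it has only Du Val singularities.

By (a) we have $K_P\equiv-2\xi+\rho^*(K_W+H)\equiv-2\xi-\rho^*B$. Hence $K_P+S\equiv\xi$, and adjunction gives the exact sequence
\[
0\longrightarrow\OO_P(K_P)\longrightarrow\OO_P(\xi)\longrightarrow\OO_S(K_S)\longrightarrow0 .
\]
Since $P$ is a smooth rational threefold, $H^i(K_P)=0$ for $i\le2$. Therefore
\[
H^i(K_S)=H^i(\xi)=H^i(\OO_W)\oplus H^i(H)\qquad(i=0,1),
\]
which gives $p_g(S)=n+3$ and $q(S)=0$. It also shows that $|K_S|$ is the restriction of $|\xi|$. So $|K_S|$ is base point free and maps $S$ birationally onto a surface $\Sigma$ in the cone, on which $(z/x_0)^3=\alpha$. Its degree is
\[
K_S^2=\xi^2(3\xi+\rho^*B)=3H^2+HB=3n+2 .
\]

\subsubsection{The triple cover and its canonical map}

Let $Z$ be the normalization of $S$ in $L=M(\sqrt[3]{\beta})$. By Proposition~\ref{forms} it is a triple cover with $p_g(Z)=p_g(S)$ and $q(Z)=0$. Its branch curves are the curves of $S$ along which the order of $\beta$ is not divisible by $3$. By (c), they are the curves whose coefficient in $\rho^*\Delta|_S$ is not divisible by $3$.

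Let $C$ be a component of $D$. By the local forms above,
\[
\rho^*C|_S=3C'+\sum_{p\in B\cap C}\ell_p,\qquad\text{where } C'=\rho^{-1}(C)\cap\{z=0\}.
\]
Indeed, $F=bz^3$ on $S$ in the chart $y=1$, and $b,z$ are local coordinates on $S$ along $\ell_p$ in this chart. So the branch curves are exactly the $m$ fibres $\ell_p$ for which $\mu(p)$ is not divisible by $3$. They are disjoint, lie in the smooth locus of $S$, and satisfy $K_S\ell_p=\xi\ell_p=1$. Proposition~\ref{lines} now gives the remaining assertions of Proposition~\ref{main}. \qed

\subsection{The seven surfaces}

Let $n\in\{1,2\}$ and $0\le k\le n+1$. Take
\[
r=\frac{s+t}{st-1},\qquad h(r)=r,\qquad
f(s)=\prod_{i=1}^{n+1}(s-i),\qquad g(t)=\prod_{j=n+2-k}^{2n+2-k}(jt-1).
\]
The relation $rst=r+s+t$ is symmetric, so any two of $r,s,t$ generate $\CC(s,t)$. The roots of $f$ and $g$ are simple and positive, and exactly $k$ roots of $f$ are reciprocals of roots of $g$.

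Compactify the $(s,t)$-plane to $W=\PP^2$ by $(1:s:t)$ if $n=1$, and to the quadric $W=\PP^1\times\PP^1$ by $(1:s:t:st)$ if $n=2$. In both cases $H$ is the divisor at infinity. Let $B$, $A$, $D_f$, $D_g$ be the closures of the curves
\[
st=1,\qquad s+t=0,\qquad f(s)=0,\qquad g(t)=0,
\]
and put
\[
D=A+D_f+D_g,\qquad \Delta=D_f-D_g .
\]
The curve $B$ is a smooth conic in $|-K_W-H|$. Along each component of $H$ the function $\alpha=(s+t)f(s)g(t)/(st-1)$ has a pole of order $3$, and $\beta$ has order $0$ or $\pm3$. This gives (b) and (c). We check the rest of (a) while computing $m$.

\emph{In the affine plane.} Here $D$ is a union of lines. No three are concurrent, since $A$ contains no point with positive coordinates. The line $A$ meets $B$ transversally at two non-real points, where $\mu=0$. Each line of $D_f$ or $D_g$ meets $B$ transversally at one point. Exactly $k$ of these points lie on both $D_f$ and $D_g$, and there $\mu=1-1=0$. At the other $2(n+1-k)$ points $\mu=\pm1$.

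\emph{At infinity, for $n=2$.} The conic $B$ passes through $(0,\infty)$ and $(\infty,0)$, the curve $A$ through $(\infty,\infty)$, and the lines of $D_f$ and $D_g$ through the points $(i,\infty)$ and $(\infty,1/j)$. All these points are distinct, so there are no further intersections and $m=6-2k$.

\emph{At infinity, for $n=1$.} The two lines of $D_f$ meet at $(0:0:1)$ and those of $D_g$ at $(0:1:0)$. Both points lie on $B$ and neither lies on $A$. The four lines are transversal to $B$ there, because each also meets $B$ in the affine plane. At these two points $\mu=\pm2$, so $m=(4-2k)+2=6-2k$.

\smallskip
Proposition~\ref{main} therefore gives a canonical cover of degree $3$ with $6-2k$ base points and
\[
K_X^2=9n+12-2k,\qquad p_g(X)=n+3,\qquad q(X)=0,\qquad\deg\Sigma=3n+2 .
\]
The values $n=2$, $k=0,1,2,3$ give the first four rows of the table, and $n=1$, $k=0,1,2$ give the last three.

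For $n=1$ the image $\Sigma$ is a quintic in $\PP^3$. For $n=2$, choose a cubic form $c$ with $c(1,s,t,st)=f(s)g(t)$. Then $\Sigma$ is contained in the complete intersection
\[
x_0x_3=x_1x_2,\qquad (x_3-x_0)\,z^3=(x_1+x_2)\,c(x_0,x_1,x_2,x_3)
\]
in $\PP^4$. Both surfaces have degree $8$, so they coincide. This proves Theorem~\ref{T1}. \qed

\section{Construction of the surface of Theorem \ref{T2}}

Take
\[
r=s/t,\qquad h(r)=r^3+1,\qquad f(s)=(s-1)(s-2),\qquad g(t)=(t-1)(t-2).
\]
Again any two of $r,s,t$ generate $\CC(s,t)$. Let $W$ be the blow-up of $\PP^2$ at the origin of the $(s,t)$-plane, with exceptional curve $e$, and let $l$ be the class of a line. The system $|2l-e|$ embeds $W$ as a cubic scroll, so $n=3$.

Let $B$ be the line at infinity, and let $T$, $A$, $D_f$, $D_g$ be the strict transforms of the curves
\[
t=0,\qquad s^3+t^3=0,\qquad f(s)=0,\qquad g(t)=0 .
\]
Put
\[
H=B+T\equiv 2l-e,\qquad D=A+D_f+D_g,\qquad \Delta=D_f-D_g .
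\]
Then $-K_W-H\equiv l\equiv B$. The functions $\alpha=f(s)g(t)(s^3+t^3)/t^3$ and $\beta$ have order $0$ along $e$, and
\[
\dv\alpha=D-4B-3T=D-B-3H,\qquad \dv\beta=\Delta .
\]
This gives (b) and (c).

The three lines of $A$ are disjoint on $W$. They miss $D_f\cap D_g$, whose points have positive coordinates. The line $B$ is transversal to all seven lines of $D$, and it meets $D$ at five distinct points. Three of them lie on $A$, and there $\mu=0$. The other two are the nodes of $D_f$ and of $D_g$, and there $\mu=\pm2$. Hence (a) holds and $m=2$.

By Proposition~\ref{main}, $X$ is a canonical cover of degree $3$ with $K_X^2=35$, $p_g(X)=6$, $q(X)=0$ and $\deg\Sigma=11$, and $|K_X|$ has exactly two base points. This proves Theorem~\ref{T2}. \qed

\end{document}
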